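\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{a4wide}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\eps}{\varepsilon}
\newcommand{\e}{\mathbf e}

\begin{document}

\title[Nucleation for Kawasaki dynamics in $\Z^d$]{Nucleation for Kawasaki dynamics in $\Z^d$, $d\ge4$: the Eyring--Kramers law and a sharp scaling law for its prefactor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the nucleation problem for the low temperature lattice gas under Kawasaki dynamics in an open box in every dimension $d\ge4$. It had been treated for $d=2,3$. For unit binding energy and activity parameter $d-\eps$, $0<\eps<1$, we prove that the empty box is the only metastable state and that the nucleation time is asymptotically exponential with mean $Ke^{\beta\Gamma}$, where $\Gamma$ is explicit. As $\eps\to0$, we describe the critical droplets and show that the logarithm of $1/K$ per unit volume is of exact order $\eps^{-(d-1)/d}$. Its leading term is the entropy of $2^d$ Young diagrams of dimension $d$, one for each corner of the droplet.
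\end{abstract}

\maketitle

\section{Introduction}

Let $\Lambda_0=\{1,\dots,R\}^d$, $\Lambda=\{0,\dots,R+1\}^d$ and $\partial\Lambda=\Lambda\setminus\Lambda_0$. A \emph{configuration} of the lattice gas is a set $\eta\subset\Lambda$ of occupied sites. Its energy is
\[
H(\eta):=-b(\eta\cap\Lambda_0)+\Delta|\eta|,\qquad \Delta=d-\eps,\quad 0<\eps<1,
\]
where $b(C)$ counts the \emph{bonds}, i.e., the unordered nearest neighbor pairs, in $C$. A \emph{move} is either the jump of a particle to an empty neighboring site of $\Lambda$, or the creation or annihilation of a particle at a site of $\partial\Lambda$. \emph{Kawasaki dynamics} at inverse temperature $\beta$ performs each move $\eta\to\eta'$ at rate $e^{-\beta[H(\eta')-H(\eta)]_+}$. We start it from $\emptyset$ and call the hitting time $\tau$ of the configuration $\Lambda_0$ the \emph{nucleation time}. The \emph{height} of a path of moves is the maximum of $H$ along it. The \emph{stability level} of $\eta$ is the least height of a path from $\eta$ to a configuration of lower energy, minus $H(\eta)$. Among the configurations that are not ground states, those of maximal stability level are called \emph{metastable}.

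This model of a supersaturated vapor was introduced in two dimensions by den Hollander, Olivieri and Scoppola \cite{HOS}, see also \cite[Chapter 18]{BH}. The nucleation problem consists in identifying the metastable state, the critical droplets and the asymptotics of $\tau$ as $\beta\to\infty$. For the Ising model under spin flip dynamics, nucleation has been studied in three dimensions in \cite{AC,BAC,BM} and in arbitrary dimension in \cite{Neves,CM}. The conservation of particles adds two difficulties. A particle can only be added by bringing it in from the boundary, and a droplet rearranges its surface many times before the next particle arrives.

The energy landscape is governed by an isoperimetric problem. For a finite set $C\subset\Z^k$ let
\[
p(C):=k|C|-b(C),\qquad E(C):=p(C)-\eps|C|,\qquad p_k(n):=\min\{p(C):C\subset\Z^k,\ |C|=n\}.
\]
Thus $p$ is half the edge perimeter, and $H=E$ on subsets of $\Lambda_0$. We call $C$ a \emph{minimizer} if $p(C)=p_k(|C|)$. A \emph{quasi-cube} is a box whose side lengths differ by at most one. Let $Q_1\subset\Z$ be a point. For $k\ge2$ let $Q_k\subset\Z^k$ be the smallest quasi-cube whose $k-1$ longest sides $a_1,\dots,a_{k-1}$ satisfy $\sum_i1/a_i<\eps$. We set
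\begin{equation}\label{eq:def}
\lambda:=\lfloor1/\eps\rfloor+1,\qquad n_k:=\sum_{j=1}^k|Q_j|,\qquad \gamma_k:=\sum_{j=1}^kE(Q_j),\qquad \Gamma:=\gamma_d+\Delta .
\end{equation}
Then $Q_2$ is a $\lambda\times(\lambda-1)$ rectangle, and the sides of $Q_k$ are $(k-1)\lambda+O(1)$. We say that $\eps$ is \emph{nonresonant} if it is not the sum of the reciprocal sides of a quasi-cube of dimension less than $d$. This excludes a sequence tending to zero.

A \emph{(Young) diagram} is a finite down-set of $\N^k=\{1,2,\dots\}^k$ for the coordinatewise order. Let $P_k(n)$ be the number of diagrams in $\N^k$ with $n$ cells, and let $q_k(n)$ be the number of $2^k$-tuples of such diagrams with $n$ cells in total. Both are nondecreasing in $n$. For $k\ge2$ it is known \cite{BPA,Y} that
\begin{equation}\label{eq:P}
\log P_k(n)\asymp n^{(k-1)/k},\qquad\text{and hence}\qquad \log q_k(n)\asymp n^{(k-1)/k}.
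\end{equation}
We can now state our result.

\begin{theorem}\label{thm:main}
For every $d\ge4$ there are $\eps_d,c_d>0$ such that the following holds for $0<\eps<1$ and $R\ge2d\lambda$.
\begin{itemize}
\item[(i)] The only ground state is $\Lambda_0$ and the only metastable state is $\emptyset$. There is $K=K(d,\eps,R)\in(0,\infty)$ such that
\[
\lim_{\beta\to\infty}e^{-\beta\Gamma}\,\mathbb E\tau=K,\qquad \lim_{\beta\to\infty}\mathbb P(\tau>s\,\mathbb E\tau)=e^{-s}\quad(s\ge0).
\]
\item[(ii)] With probability tending to one, every increase of the particle number from $n_d$ to $n_d+1$ before time $\tau$ starts from a minimizer. If $\eps\le\eps_d$, every minimizer with $n_d$ points has the following form for some $0\le t<\lambda$. Diagrams with $t$ cells in total are removed from the corners of a copy of $Q_d$, and a $(d-1)$-dimensional minimizer with $n_{d-1}+t$ points is attached to one face.
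\item[(iii)] If $\eps\le\eps_d$ is nonresonant, then
\[
\Big|\log\frac1{K|\Lambda|}-\log q_d(\lambda)\Big|\le c_d\,\lambda^{\frac{d-1}d-\frac1{d^2}} .
\]
\end{itemize}
\end{theorem}

By \eqref{eq:P}, the error in (iii) is of lower order than the main term. According to the recent preprint \cite{Lim}, the limit $\alpha_d=\lim_nn^{-(d-1)/d}\log P_d(n)$ exists. With this fact, which our proofs do not use, (iii) takes the form
\[
K=|\Lambda|^{-1}\exp\big(-(2\alpha_d+o(1))\,\eps^{-(d-1)/d}\big)\qquad\text{as }\eps\to0 .
\]

We stress that (iii) does not follow from counting minimizers. A droplet contributes to the nucleation rate only if the dynamics can reach it, and then make it grow, without exceeding the level $\Gamma$. The cavities at its corners have to be dug by sending vacancies one at a time along its surface, and a cavity may contain cells which no such vacancy can reach. We do not determine exactly which minimizers contribute. We show that enough of them do to give the full entropy to leading order, by digging auxiliary cells and refilling them later.

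The closest earlier results concern $d=2$ and $d=3$. The exponential order of $\tau$ in three dimensions was found by den Hollander, Nardi, Olivieri and Scoppola \cite{HNOS}. Bovier, den Hollander and Nardi \cite{BHN} proved the analogue of (i) for $d=2,3$ and related $K$ to the number of droplet shapes produced by motion along the border. In the plane this number is a polynomial in $\lambda$. In three dimensions it was left undetermined there. Anisotropic interactions and the hexagonal lattice, both in the plane, are treated in \cite{BN,BJ}. We are not aware of an earlier result on this problem for any $d\ge4$. To describe the minimizers we pass to their hyperplane sections and lower the dimension. This builds on the rearrangement by sections with which Mainini and Schmidt \cite{MS} bounded the deviation of minimizers from a cube.

\subsection*{Plan of the paper}
Section \ref{sec:quasi} collects facts on quasi-cubes and on sections of minimizers. In Section \ref{sec:barrier} we identify the metastable state and recall a variational formula for $1/K$. This quantity is bounded from below in Section \ref{sec:lower} and from above in Section \ref{sec:upper}, which ends with the proof of Theorem \ref{thm:main}. Throughout, $d\ge4$ and $R\ge2d\lambda$. Implied constants do not depend on $\eps$ or $R$.

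\section{Quasi-cubes}\label{sec:quasi}

The number $p(C)$ counts the maximal segments of $C$ parallel to the coordinate axes. Hence $p(C)\ge|C|\sum_i1/a_i$ for every subset $C$ of a box with sides $a_i$, with equality for the box itself. Faces and sections of subsets of $\Z^k$ are regarded as subsets of $\Z^{k-1}$ when we evaluate $p$ or $E$.

Let $Q$ be a quasi-cube of dimension $k\ge2$. We write $F(Q)$ for a largest and $G(Q)$ for a smallest $(k-1)$-dimensional face of $Q$. Adding a layer on a largest face gives a \emph{successor} $Q^+$, and $G(Q^+)$ is a copy of $F(Q)$. Up to isometries, the iterated successors of a point are all the quasi-cubes, in order of size.

We use the solution of the edge-isoperimetric problem \cite{AB,BL} in the following form. See \cite[Section 2]{MS} for the description of the optimal sets by layers.

\begin{theorem}[Minimal perimeter, see \cite{AB}]\label{thm:AB}
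We have $p_k(0)=0$, and $p_1(n)=1$ for $n\ge1$. If $Q$ is a quasi-cube of dimension $k\ge2$, then
\begin{equation}\label{eq:rec}
p_k(|Q|+s)=p(Q)+p_{k-1}(s)\qquad\text{for }0\le s\le|F(Q)|.
\end{equation}
\end{theorem}

In particular $p_k$ is nondecreasing. Comparison with the neighboring quasi-cubes gives
\begin{equation}\label{eq:first}
p_k(n)=kn^{(k-1)/k}+O(n^{(k-2)/k})\qquad(k\ge2).
\end{equation}
If $k\ge3$ and the sides of $Q$ are $(1+o(1))L$ with $L\to\infty$, then \eqref{eq:rec} and \eqref{eq:first} yield
\begin{equation}\label{eq:saw}
p_k(|Q|+xL^{k-1})=p(Q)+(k-1)L^{k-2}\big(\lfloor x\rfloor+\{x\}^{\frac{k-2}{k-1}}+o(1)\big)
\end{equation}
uniformly for bounded $x$ of either sign. Here $\{x\}$ is the fractional part.

\begin{definition}[Growth sequences]
A \emph{growth sequence} is an increasing sequence of sets $\omega_0,\omega_1,\dots$ with $|\omega_n|=n$ of the following kind. In $\Z$ it consists of intervals. In $\Z^k$, $k\ge2$, starting from the point $\omega_1$, it passes from each quasi-cube to a successor by filling the new layer along a $(k-1)$-dimensional growth sequence.
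\end{definition}

The members of a growth sequence are connected, and they are minimizers by \eqref{eq:rec}.

\begin{lemma}\label{lem:grow}
If $Q\subset Q'$ are quasi-cubes, every growth sequence ending at $Q$ can be continued to $Q'$. In particular, every quasi-cube is the end of a growth sequence.
\end{lemma}

\begin{proof}
We use induction on the dimension, the case of intervals being clear. Let $a$ be the shortest side length of $Q$. If $Q'$ has length $a$ in all the directions in which $Q$ does, then all sides of $Q'$ are at most $a+1$, and $Q=Q'$. Otherwise $Q'$ contains a successor of $Q$. Its new layer can be filled by the induction hypothesis, and we repeat the argument.
\end{proof}

\begin{lemma}\label{lem:profile}
Let $e_k(n):=p_k(n)-\eps n$ and $2\le k\le d$.
\begin{itemize}
\item[(a)] $E$ is nondecreasing along the quasi-cubes up to $Q_k$, and decreasing from $Q_k$ on.
\item[(b)] $\max e_k=e_k(n_k)=\gamma_k$. If $\eps$ is nonresonant, $n_k$ is the only maximizer.
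\item[(c)] If $Q$ is a quasi-cube and $|Q|\le n\le n_k$, then $e_k(n)\ge E(Q)>0$.
\item[(d)] If $k\ge3$, $t\ge0$ and $n_2+t\le|F(Q_3)|$, then $n_k+t\le|Q_k^+|$ and
\[
p_k(n_k+t)-p_k(n_k)=p_2(n_2+t)-p_2(n_2).
\]
This applies to $0\le t<\lambda$, in which case both sides vanish.
\end{itemize}
\end{lemma}

\begin{proof}
If $F(Q)$ has sides $a_i$, then $E(Q^+)-E(Q)=|F(Q)|(\sum_i1/a_i-\eps)$. The sum is nonincreasing along the quasi-cubes, which gives (a). The increments do not vanish if $\eps$ is nonresonant.

For $k\ge3$, the reciprocal sides of $F(Q_k)$ sum to less than $\eps$. The same is then true for its smallest face, which is the largest face of its predecessor. Therefore
\begin{equation}\label{eq:room}
|F(Q_k)|\ge|Q_{k-1}^+|=|Q_{k-1}|+|F(Q_{k-1})|.
\end{equation}
As $|F(Q_2)|=\lambda>n_1$, induction gives $|F(Q_k)|>n_{k-1}$. By \eqref{eq:rec},
\begin{equation}\label{eq:erec}
e_k(|Q|+s)=E(Q)+e_{k-1}(s)\qquad(0\le s\le|F(Q)|).
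\end{equation}
Since $e_1$ has its only maximum at $1$, (b) follows by induction.

In (c) we may assume by (a) that $n=|Q|+s$ with $s<|F(Q)|$, and we need $e_{k-1}(s)\ge0$. If $Q$ precedes $Q_k$, take a minimizer with $s$ points inside $F(Q)$ to get $p_{k-1}(s)\ge s\sum_i1/a_i\ge\eps s$. If $Q=Q_k$, then $s\le n_{k-1}$ and we use induction. Also $E(Q)\ge k-\eps>0$ by (a).

Finally, (d) follows from \eqref{eq:room} and \eqref{eq:rec}, because $n_2+\lambda-1=\lambda^2=|Q_2^+|$ and $p_2(n_2)=p_2(\lambda^2)=2\lambda$.
\end{proof}

A \emph{section} of $C$ is its intersection with a hyperplane $\{x_i=j\}$. The \emph{minimal box} of $C$ is the smallest box containing it. Part (a) below is the equality case of the rearrangement in \cite[Proposition 3.2]{MS}.

\begin{lemma}\label{lem:sections}
Let $C\subset\Z^k$, $k\ge2$, be a minimizer with $n\ge1$ points.
\begin{itemize}
\item[(a)] In each direction, the sections of $C$, projected to $\Z^{k-1}$, increase by inclusion up to a largest one and then decrease.
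\item[(b)] $C$ is obtained from its minimal box by removing $2^k$ disjoint diagrams, one at each corner.
\item[(c)] If $S$ is a section with $m$ points, then $p_{k-1}(m)+p_k(n-m)\le p_k(n)$.
\item[(d)] If $n=|Q|+s$, where $Q$ is a quasi-cube and $0\le s\le|F(Q)|$, then every nonempty section has at least $s$ points.
\end{itemize}
\end{lemma}

\begin{proof}
Let $S_j$ be the projected sections in one direction and $m_j=|S_j|$. Then
\[
p(C)=\sum_jp(S_j)+\sum_j|S_j\setminus S_{j-1}|\ge\sum_jp_{k-1}(m_j)+\sum_j(m_j-m_{j-1})_+\ge\sum_jp_{k-1}(m_j)+\max_jm_j .
\]
The right hand side is attained by stacking the members of sizes $m_j$ of one growth sequence in decreasing order. So equality holds throughout. Hence consecutive sections are nested and $(m_j)$ is unimodal, which is (a).

Let $\{x_i=z_i\}$ carry a largest section in direction $i$. Cut the minimal box into $2^k$ parts according to whether $x_i\le z_i$ or $x_i>z_i$. By (a), the complement of $C$ in each part is a diagram based at the outer corner. This is (b).

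Delete the hyperplane of $S$ and close the gap. This does not increase the number of maximal segments normal to $S$. It removes exactly $p(S)$ of the other segments, which proves (c).

If $0<m<s$, then (c) and \eqref{eq:rec} give $p_{k-1}(m)+p_{k-1}(s-m)\le p_{k-1}(s)$. This is impossible, since two nonempty finite sets have disjoint translates joined by a bond. Thus (d) holds.
\end{proof}

\section{Energy barrier}\label{sec:barrier}

\begin{lemma}\label{lem:barrier}
If $(\omega_n)$ is a growth sequence in $\Lambda_0$, there is a path from $\omega_n$ to $\omega_{n+1}$ of height at most $e_d(n)+\Delta$. If $|\eta|=n_d$, then $H(\eta)\ge\gamma_d$, with equality only if $\eta$ is a minimizer contained in $\Lambda_0$. Moreover, $R^d>n_d$, $H(\Lambda_0)<0$, and the stability level of $\emptyset$ is $\Gamma$.
\end{lemma}

\begin{proof}
The new site of $\omega_{n+1}$ lies in the layer being filled, and the outer normal half-line through it is empty. Create a particle where this half-line meets $\partial\Lambda$ and move it in. This gives the first claim.

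The second claim holds because $H(\eta)\ge e_d(|\eta|)$, and because fewer than $n_d$ particles have fewer bonds than a minimizer with $n_d$ points.

We have $H(\Lambda_0)=R^{d-1}(d-\eps R)<0$. By Lemma \ref{lem:profile}(c), configurations of negative energy have more than $n_d$ particles. A path from $\emptyset$ to one of them must create an $(n_d+1)$-st particle, so its height is at least $\Gamma$. A growth sequence ending at $\Lambda_0$ gives a path of height $\Gamma$.
\end{proof}

Any site, even an enclosed one, can be filled at bounded extra cost.

\begin{lemma}\label{lem:transport}
Let $\xi\subset\Lambda_0$ and $x\in\Lambda_0\setminus\xi$. There is a path from $\xi$ to $\xi\cup\{x\}$ of height at most $H(\xi)+\Delta+2d$.
\end{lemma}

\begin{proof}
Take a straight segment from $\partial\Lambda$ to $x$ and create a particle at its first site. Let $y,y'$ be consecutive sites of the segment outside $\xi$. It suffices to pass from $\xi\cup\{y\}$ to $\xi\cup\{y'\}$. Advance the particles between $y$ and $y'$ by one step each, beginning next to $y'$, and then advance the particle at $y$. Each intermediate configuration is $(\xi\setminus\{z\})\cup\{y,y'\}$ for some $z\in\xi$. It has one particle more than $\xi$ and at most $2d$ bonds fewer.
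\end{proof}

The next proof adapts an argument used for spin flip dynamics, in which one takes the union with an optimal growing droplet, cf.\ \cite[Chapter 17]{BH}. We place the droplet so that its overlap with the given configuration pays for the transport in Lemma \ref{lem:transport}.

\begin{proposition}[No deep wells]\label{prop:wells}
From every $\eta\notin\{\emptyset,\Lambda_0\}$ there is a path of height less than $H(\eta)+\Gamma$ to a configuration of lower energy.
\end{proposition}

\begin{proof}
Since $(d-1)/3\ge1>\eps$, the quasi-cube $Q_d$ is at least as large as $\{1,2,3\}^d$. Let $g=4\Delta-4$ be the energy of a $2\times2\times1\times\dots\times1$ box. Lemma \ref{lem:profile}(c) gives
\begin{equation}\label{eq:gain}
e_d(j)\ge g>4d-8\ge2d\qquad(4\le j\le n_d).
\end{equation}
For $n<2^d$, \eqref{eq:erec} and Lemma \ref{lem:profile}(a),(b) give
\begin{equation}\label{eq:small}
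\gamma_d-e_d(n)\ge E(\{1,2,3\}^d)-E(\{1,2\}^{d-1}\times\{1\})>3^{d-1}(d-3)-2^{d-2}(d-1)>2d .
\end{equation}

If $\eta$ meets $\partial\Lambda$, one annihilation lowers the energy. So let $\eta\subset\Lambda_0$. If some particle has fewer than $d$ neighbors, its removal lowers the energy. By Lemma \ref{lem:transport}, read backwards, it can be removed below the level $H(\eta)+\Delta+2d<H(\eta)+\Gamma$. We may thus assume that every particle has at least $d$ neighbors.

We claim that some translate $W\subset\Lambda_0$ of $\{0,1\}^d$ satisfies $4\le|\eta\cap W|<2^d$. The lexicographically first particle $x$ has the neighbors $x+\e_1,\dots,x+\e_d$, so some translate contains at least four particles. Adjacent translates share $2^{d-1}\ge4$ sites. If the claim failed, all translates would therefore be full, and $\eta=\Lambda_0$.

By Lemma \ref{lem:grow} there is a growth sequence $(\omega_n)$ through $W$ ending at $\Lambda_0$. Let $j_n=|\eta\cap\omega_n|$. Since $b(X\cup Y)+b(X\cap Y)\ge b(X)+b(Y)$ for all finite $X,Y$, we have
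\begin{equation}\label{eq:union}
H(\eta\cup\omega_n)-H(\eta)\le e_d(n)-e_d(j_n).
\end{equation}
Let $m$ be the first index larger than $n_d$ with $e_d(m)<g$. It exists because $e_d(R^d)<0$. For $2^d\le n\le m$ we have $4\le j_n<n$, and so $e_d(j_n)\ge g$. For $n<2^d$ we have $e_d(j_n)\ge0$. By \eqref{eq:gain} and \eqref{eq:small}, the right hand side of \eqref{eq:union} is less than $\gamma_d-2d$ for all $n\le m$. It is negative for $n=m$. Joining the configurations $\eta\cup\omega_n$, $0\le n\le m$, by Lemma \ref{lem:transport} gives the required path.
\end{proof}

A \emph{valley} is a connected component of $\{H<\Gamma\}$ in the graph of moves. A function $h$ on $\{H\le\Gamma\}$ is \emph{admissible} if it is constant on each valley, $h(\emptyset)=0$ and $h(\Lambda_0)=1$. Let $\mathcal D(h)$ be the sum of $(h(\eta)-h(\eta'))^2$ over all unordered pairs in $\{H\le\Gamma\}$ that differ by a move. The following result holds for every Metropolis dynamics on a finite connected graph, see \cite{BM} and \cite[Chapter 16]{BH}. We state it in our notation.

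\begin{theorem}[Eyring--Kramers law, see \cite{BH}]\label{thm:EK}
Suppose that $\Lambda_0$ is the only ground state and that $\emptyset$ is the only metastable state, with stability level $\Gamma$. Then the two limits in Theorem \ref{thm:main}(i) hold, and
\begin{equation}\label{eq:K}
1/K=\min\{\mathcal D(h):h\text{ admissible}\}\in(0,\infty).
\end{equation}
\end{theorem}

Its hypotheses are satisfied by Lemma \ref{lem:barrier} and Proposition \ref{prop:wells}.

\section{Lower bound}\label{sec:lower}

We first find a large family of diagrams that can be dug by vacancies moving along their surface. In this section diagrams lie in $\N^d$ unless stated otherwise. We write $f(M)$ for the number of diagrams contained in $M$, and
\[
\kappa:=\frac{d-1}d-\frac1{d^2}.
\]

\begin{definition}[Balanced diagrams]
A diagram $M$ is \emph{balanced} if, for every $x\in M$,
\[
x_1\ge x_2\ge2\ \Longrightarrow\ x+\e_1-\e_2\in M,\qquad\quad x_2\ge x_1\ge2\ \Longrightarrow\ x-\e_1+\e_2\in M .
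\]
\end{definition}

We combine two-point symmetrization, cf.\ \cite{BT}, with Daykin's inequality, see \cite{AD}. The latter states that finite families of sets $\mathcal X,\mathcal Y$ satisfy
\[
|\mathcal X|\,|\mathcal Y|\le|\{X\cap Y:X\in\mathcal X,\,Y\in\mathcal Y\}|\cdot|\{X\cup Y:X\in\mathcal X,\,Y\in\mathcal Y\}|.
\]

\begin{lemma}\label{lem:polar}
Among the diagrams of a given size, $f$ is maximized by a balanced one.
\end{lemma}

\begin{proof}
Among the maximizers choose $M$ with the largest value of $\sum_{x\in M}(x_1-x_2)^2$. Fix $k\ge1$. Let $\Pi_-$, $\Pi_0$, $\Pi_+$ be the subsets of $\N^d$ on which $x_1-x_2\le k$, $=k$, $\ge k$, respectively. Let $J=\{x\in\N^d:x_1\le k\}$, a down-set of $\Pi_-$. The reflection
\[
\sigma(x)=(x_2+k,\,x_1-k,\,x_3,\dots,x_d)
\]
is an order isomorphism from $\Pi_+$ onto $\Pi_-\setminus J$ which fixes $\Pi_0$. Any two neighbors lie together in $\Pi_-$ or in $\Pi_+$. Consequently
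\[
V\mapsto\big(V\cap\Pi_-,\ \sigma(V\cap\Pi_+)\cup J\big)
\]
identifies the diagrams with the pairs $(X,Y)$ of down-sets of $\Pi_-$ such that $J\subset Y$, the sets $X$ and $Y\setminus J$ are finite, and $X\cap\Pi_0=Y\cap\Pi_0$.

Let $M$ correspond to $(X,Y)$, and let $M'$ be the diagram corresponding to $(X\cap Y,X\cup Y)$. It arises from $M$ by reflecting the cells of $X\setminus Y$, so $|M'|=|M|$. The subdiagrams of $M$ with a prescribed trace on $\Pi_0$ correspond to a product family $\mathcal X\times\mathcal Y$. Any pair $(X_1\cap Y_1,X_2\cup Y_2)$ with $X_i\in\mathcal X$, $Y_i\in\mathcal Y$ represents a subdiagram of $M'$ with the same trace. Applying Daykin's inequality and summing over the traces, we get $f(M')\ge f(M)$.

Reflecting a cell of $X\setminus Y$ changes $(x_1-x_2)^2$ from $(k-s)^2$ to $(k+s)^2$ for some $s\ge1$. By the choice of $M$, it follows that $X\subset Y$. Now let $x\in M$ with $x_1\ge x_2\ge2$, and take $k=x_1-x_2+1$. Then $x\in X\setminus J\subset Y\setminus J$, so $\sigma(x)=x+\e_1-\e_2\in M$. The second condition follows by exchanging the first two coordinates.
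\end{proof}

For planar diagrams, the growth rate of the maximum of $f$ was determined in \cite{CP}. We need the following bound in dimension $d$.

\begin{lemma}\label{lem:many}
For every $n\ge0$ there is a balanced diagram $M$ with $|M|\le n$ and
$\log f(M)\ge\log P_d(n)-O(n^\kappa)$.
\end{lemma}

\begin{proof}
Let $n\ge1$ and $r=\lceil n^{1/(d^2(d-1))}\rceil$, and tile $\N^d$ by cubes of side $r$. For a diagram $V$ with $n$ cells let $V'=\{x\in\N^d:x+(r,\dots,r)\in V\}$. Let $M(V)$ be the union of the tiles meeting $V'$. This is a diagram, and $V'\subset M(V)\subset V$.

The tiles of $M(V)$ form a diagram with at most $n/r^d$ cells. By \eqref{eq:P}, there are at most $\exp O(n^{(d-1)/d}r^{1-d})$ possibilities for $M(V)$. Moreover, $V$ is determined by $V'$ and by its $dr$ sections $\{x_i=j\}$ with $j\le r$. These are diagrams in $\N^{d-1}$, and there are at most $\exp O(rn^{(d-2)/(d-1)})$ possibilities for them. Both exponents are $O(n^\kappa)$. Hence $P_d(n)\le e^{O(n^\kappa)}\max_{|M|\le n}f(M)$, and Lemma \ref{lem:polar} applies.
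\end{proof}

\begin{definition}[Legal steps]
The \emph{wall} is the set of $x\in\N^d$ with $\min\{x_1,x_2,x_3\}=1$. Let $Y$ and $Y\cup\{y\}$ be diagrams, $y\notin Y$. The step between them, in either direction, is \emph{legal} if there is a nearest neighbor path in $\N^d\setminus Y$ from $y$ to the wall such that each site of the path off the wall has a neighbor in $Y$.
\end{definition}

For example, the far corner of a cube of side at least two cannot be removed by a legal step. It can be removed once suitable other cells have been added.

\begin{lemma}\label{lem:legal}
Let $M$ be balanced. Every diagram $V\subset M$ is joined to $\emptyset$ by legal steps through diagrams contained in $M$.
\end{lemma}

\begin{proof}
Enumerate the cells of $M$ by increasing $x_1+x_2$ and, for equal sums, by decreasing $|x_1-x_2|$, breaking the remaining ties arbitrarily. Give the $j$-th cell the weight $2^j$. It suffices to lower the total weight of a nonempty $V$.

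Choose a maximal cell $y$ of $V$ such that $(y_1,y_2)$ is maximal in the projection of $V$ to the first two coordinates. If $y$ is on the wall, its removal is legal. Otherwise we may assume by symmetry that $y_1\ge y_2\ge2$, and we have $y_3\ge2$. Then $z=y+\e_1-\e_2\in M$.

We add the cells $w\le z$ that are not in $V$, in order of increasing coordinate sum. They satisfy $w_1=y_1+1$ and $w_2<y_2$. To see that adding $w$ is legal, start from $w$, raise the second coordinate to $y_2$, and then lower the third coordinate to $1$. Each site $u$ of this path satisfies $u-\e_1\le y$, so it has the neighbor $u-\e_1\in V$. The first leg avoids the current diagram because $w$ does. The second leg avoids it because no cell of the current diagram projects to $(y_1+1,y_2)$.

The cell $y$ is still maximal, and we now remove it. Use the path $y,\ y+\e_1,\ y+\e_1-\e_3,\ y+\e_1-2\e_3,\dots$ down to the wall. Its sites are adjacent to the remaining cells $y-\e_1,\ z,\ y-\e_3,\ y-2\e_3,\dots$, respectively, so this step is legal too. All the added cells precede $y$ in the enumeration. Thus the weight has decreased.
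\end{proof}

We now place such diagrams at the corners of a droplet. Let $\eps$ be small. Let $B=\prod_i\{1,\dots,a_i\}$ be a copy of $Q_d$ with shortest side $a_d$, and let $T$ be the layer on top of $B$ in $\{x_d=a_d+1\}$. Choose a copy $B'\subset T$ of $Q_{d-1}$ which touches $\{x_1=1\}$ and is centered, up to one unit, in the directions $2,\dots,d-1$. By Lemma \ref{lem:grow} there is a growth sequence $(\omega_n)$ through $B$, $B\cup B'$ and $B\cup T$ ending at $\Lambda_0$. For $0\le j<\lambda$, Lemma \ref{lem:profile}(d) shows that
\[
\omega_{n_d+j}=B\cup S_j,\qquad p(\omega_{n_d+j})=p_d(n_d),
\]
where $S_j\subset T$ is connected, contains $B'$ and lies within distance one of $B'$.

Consider a $2^d$-tuple of diagrams with $v<\lambda$ cells in total. Place them at the corners of $B$ by reversing coordinate directions, and denote their union by $V$. Since $a_i\ge3\lambda-O(1)$, they are far from each other, and no cell of $V$ has a coordinate near its central value $a_i/2$. No cell of $V$ lies directly below $S_j$. Indeed, such a cell would be at distance $\lambda/2-O(1)$ or more from its corner in each of the directions $2$ and $3$, and its diagram would have more than $\lambda$ cells. For $j\ge0$ with $j+v<\lambda$ put
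\[
C_j(V):=\omega_{n_d+j+v}\setminus V .
\]
If the cells of each diagram are removed in order of increasing distance from the corner, each has exactly $d$ neighbors when it is removed. Hence
\begin{equation}\label{eq:Cj}
|C_j(V)|=n_d+j,\qquad p(C_j(V))=p_d(n_d).
\end{equation}

\begin{lemma}\label{lem:valley}
Let $\eps$ be small and nonresonant. Suppose that the diagrams of $V$ are contained in balanced diagrams $M_1,\dots,M_{2^d}$, respectively, with $\sum_i|M_i|\le\lambda-2$. Then $C_0(V)$ lies in the valley of $\emptyset$, and $C_1(V)$ lies in the valley of $\Lambda_0$.
\end{lemma}

\begin{proof}
For $V=\emptyset$ this follows from Lemma \ref{lem:barrier}, since $e_d(n)+\Delta<\Gamma$ for $n\ne n_d$. By Lemma \ref{lem:legal}, it remains to show that $C_j(V)$ and $C_j(V\cup\{y\})$ lie in the same valley if $j\in\{0,1\}$, $v+1\le\lambda-2$, and $y$ is added to one of the diagrams by a legal step.

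Let $X=C_{j+1}(V)$. The two configurations are $X\setminus\{u\}$, for some $u\in X\cap T$, and $X\setminus\{y\}$. Let $\Sigma$ be the set of points of $X$ with fewer than $2d$ neighbors in $X$. By \eqref{eq:Cj},
\[
H(X\setminus\{z\})\le\gamma_d-j\eps+d-1<\Gamma\qquad(z\in\Sigma).
\]
If $z,z'\in\Sigma$ are neighbors, then $X\setminus\{z\}$ and $X\setminus\{z'\}$ differ by a move. So we only have to join $y$ to $u$ within $\Sigma$.

Let $\Sigma'\subset\Sigma$ consist of the points of $B\setminus V$ on the faces of $B$ with normals $\e_1,\dots,\e_{d-1}$. Since $d-1\ge3$, the path of the legal step, stopped when it first meets the wall, joins $y$ to $\Sigma'$ within $\Sigma$. From any point of $\Sigma'$ we reach the center of its face within $\Sigma'$ by moving the tangential coordinates to their central values. These centers are joined to each other in $\Sigma'$ at the central value of $x_d$. From the center of the face $\{x_1=1\}$, the segment in direction $\e_d$ stays in $\Sigma'$ until it enters $B'$. Finally, $X\cap T$ is a connected subset of $\Sigma$ containing $B'$ and $u$.
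\end{proof}

\begin{proposition}\label{prop:lower}
If $\eps$ is small and nonresonant, then $1/K\ge|\Lambda|\,q_d(\lambda)\,e^{-O(\lambda^\kappa)}$.
\end{proposition}

\begin{proof}
A tuple with $n$ cells can be enlarged by one cell in at most $dn+2^d$ ways, so $q_d(\lambda)\le\lambda^{O(1)}q_d(\lambda-2)$. Hence there are $v_1+\dots+v_{2^d}=\lambda-2$ with $\prod_iP_d(v_i)\ge\lambda^{-O(1)}q_d(\lambda)$. By Lemma \ref{lem:many}, at least $q_d(\lambda)e^{-O(\lambda^\kappa)}$ sets $V$ satisfy the hypothesis of Lemma \ref{lem:valley}. The construction applies to every translate of $B\cup T$ in $\Lambda_0$, and there are at least $(R/2)^d\ge4^{-d}|\Lambda|$ of these. All the resulting droplets $C=C_0(V)$ are distinct, since $B\cup T$ is the minimal box of $C_0(V)$.

Let $h$ be admissible and fix one such $C$. We have $C_1(V)=C\cup\{w\}$ with $w\in T$. By Lemma \ref{lem:valley}, $h(C)=0$ and $h(C\cup\{w\})=1$. The set
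\[
U=\{w\}\cup\big(w+\e_d+\{0,1,2,\dots\}^d\big)
\]
is disjoint from $C$, and $H(C\cup\{x\})\le\Gamma$ for all $x\in U\cap\Lambda$. Put $\varphi(x)=h(C\cup\{x\})$ on $U\cap\Lambda$ and $\varphi=0$ on $U\setminus\Lambda$. Then $\varphi$ has finite support and $\varphi(w)=1$. Since simple random walk on an orthant of dimension $d\ge3$ is transient, the sum of $(\varphi(x)-\varphi(x'))^2$ over the bonds of $U$ is at least a constant $c>0$ depending only on $d$.

A bond within $\Lambda$ gives the term of $\mathcal D(h)$ for the pair $C\cup\{x\}$, $C\cup\{x'\}$. Each of the at most $d$ bonds leaving $\Lambda$ from a site $x\in\partial\Lambda$ gives the term for the pair $C\cup\{x\}$, $C$. These terms of $\mathcal D(h)$ therefore sum to at least $c/d$. Each pair has intersection $C$, so different droplets use different terms. The claim follows from \eqref{eq:K}.
\end{proof}

\section{Upper bound}\label{sec:upper}

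Let $N$ be the number of minimizers in $\Z^d$ with $n_d$ points, up to translation.

\begin{lemma}\label{lem:test}
We have $1/K\le O(n_d^2)\,|\Lambda|\,N$.
\end{lemma}

\begin{proof}
Let $\mathcal Z$ consist of the configurations $C\cup\{x\}$, where $C\subset\Lambda_0$ is a minimizer with $n_d$ points, and $x\in\partial\Lambda$ or $x$ has graph distance at least $3$ from $C$. These configurations have energy $\Gamma$. Let $h=0$ on $\mathcal Z$ and on all configurations with at most $n_d$ particles, and $h=1$ elsewhere. By Lemma \ref{lem:barrier}, every move in $\{H\le\Gamma\}$ from $n_d$ to $n_d+1$ particles ends in $\mathcal Z$. Hence $h$ is admissible, and each pair contributing to $\mathcal D(h)$ has a member $C\cup\{x\}\in\mathcal Z$.

No creation is possible from this member within $\{H\le\Gamma\}$. If $x$ has distance at least $4$ from $C$, then $h$ remains zero after any move of $x$. It also remains zero after a move $C\to C'$, since $H(C')+\Delta\le\Gamma$ forces $C'$ to be a minimizer in $\Lambda_0$. So $x$ has distance at most $3$ from $C$. There are at most $7^dn_d|\Lambda|N$ such configurations, and each has $O(n_d)$ moves other than creations.
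\end{proof}

To bound $N$ we show that a minimizer of critical size has a small section, and that what remains after its removal is almost a quasi-cube. This requires two lemmas. We write $a\sim b$ for $a=(1+o(1))b$.

\begin{lemma}\label{lem:fat}
Let $k\ge3$ and $L\to\infty$. Let $C\subset\Z^k$ have minimal box $B$ and $|C|\sim L^k$. Suppose that, uniformly, every coordinate hyperplane meeting $B$ contains $(1+o(1))L^{k-1}$ points of $C$. Let $Q'$ be the quasi-cube whose sides have the same sum as those of $B$. Then its sides are $(1+o(1))L$, $|Q'|\ge|B|$, and
\begin{equation}\label{eq:fat}
p(Q')-p(C)\le(k-2+o(1))\,\frac{|Q'|-|C|}L .
\end{equation}
If $B$ is not a quasi-cube, then $|Q'|-|B|\ge(1-o(1))L^{k-2}$.
\end{lemma}

\begin{proof}
The sides of $B$ satisfy $a_i\sim L$, so every section of $D=B\setminus C$ has $o(L^{k-1})$ points. Let $D_i$ be the union of the lines of $B$ in direction $i$ that are contained in $D$. Every other line of $B$ contains a maximal segment of $C$. Therefore
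\[
p(B)-p(C)\le\sum_i|D_i|/a_i,\qquad\quad\sum_i|D_i|\le(k-2)|D|+2\sum_j\Big|\bigcap_{i\ne j}D_i\Big|.
\]
Fix $j$. Let $X$ and $D'$ be the sections of $\bigcap_{i\ne j}D_i$ and of $D$ by a hyperplane with normal $\e_j$. For $i\ne j$, the projection $\pi_iX$ along $\e_i$ has at most $|D'|/a_i$ points. The Loomis--Whitney inequality \cite{LW} in dimension $k-1$ gives
\[
|X|^{k-2}\le\prod_{i\ne j}|\pi_iX|\le(1+o(1))\,|D'|^{k-1}L^{1-k}=o(|D'|^{k-2}).
\]
Summing $|X|=o(|D'|)$ over the hyperplanes, we obtain $p(B)-p(C)\le(k-2+o(1))|D|/L$.

We pass from $B$ to $Q'$ by repeatedly replacing two sides $a\ge a'+2$ by $a-1$ and $a'+1$. Such a step increases the volume by $a-a'-1$ times the product of the other $k-2$ sides. It increases $p$ by this amount times the sum of the reciprocals of those sides, and that sum is $(k-2+o(1))/L$. Adding up gives the assertions.
\end{proof}

For a $k$-dimensional quasi-cube $F$ and $0\le t\le|F|$, let
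\[
\delta_F(t):=p(F)-p_k(|F|-t)
\]
be the perimeter saved by removing $t$ points. By \eqref{eq:rec},
\begin{equation}\label{eq:face}
\delta_F(t)=\delta_{G(F)}(t)\qquad\text{if }k\ge2,\ |F|>1\text{ and }t\le|G(F)|.
\end{equation}

\begin{lemma}\label{lem:compare}
Let $k\ge2$, $0<\mu<1$ and $L\to\infty$. Let $F$ and $\tilde F$ be $k$-dimensional quasi-cubes with sides $(1+o(1))L$ and $(\mu+o(1))L$, respectively. If $t/L\to\infty$ and $t=o(L^k)$, then eventually $\delta_{\tilde F}(t)>\delta_F(t)$.
\end{lemma}

\begin{proof}
Passing to subsequences, we may assume that $t/L^{i-1}\to\infty$ and $t/L^i\to u<\infty$ for some $2\le i\le k$. If $u=0$, we reduce to $i$-dimensional faces by \eqref{eq:face} and apply \eqref{eq:first}. This gives $\delta_F(t)\sim(i-1)t/L$ and $\delta_{\tilde F}(t)\sim(i-1)t/(\mu L)$, as required.

If $u>0$, then $i<k$. We reduce to $(i+1)$-dimensional faces and apply \eqref{eq:saw}. With $\theta=(i-1)/i$ we obtain
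\[
\frac{\delta_F(t)}{t^\theta}\to\frac{\psi(u)}{u^\theta},\qquad\frac{\delta_{\tilde F}(t)}{t^\theta}\to\frac{\psi(u\mu^{-i})}{(u\mu^{-i})^\theta},\qquad\text{where }\ \psi(u)=i\big(\lfloor u\rfloor+1-(1-\{u\})^\theta\big).
\]
The function $\psi$ is continuous, convex between consecutive integers, and equal to $iu$ at the integers. So $\psi(u)\le iu$. Away from the integers, $\psi'>i-1$. Hence $(\log\psi)'>\theta/u$ there, and $\psi(u)/u^\theta$ is strictly increasing.
\end{proof}

We come to the main step of the upper bound.

\begin{proposition}\label{prop:structure}
Let $3\le k\le d$ and $J\ge0$. There is $J'$ such that the following holds for small $\eps$. Every minimizer $C\subset\Z^k$ with $n_k+j$ points, $0\le j\le J\lambda$, has a first or last nonempty section $S$ in some direction such that, for some $0\le t\le J'\lambda$,
\begin{itemize}
\item[(a)] $S$ is a $(k-1)$-dimensional minimizer with $n_{k-1}+j+t$ points;
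\item[(b)] $A=C\setminus S$ is a minimizer with $|Q_k|-t$ points, whose minimal box has at most $|Q_k|$ points.
\end{itemize}
If $k=d$ and $j=0$, then $t<\lambda$ and the minimal box of $A$ is a copy of $Q_d$.
\end{proposition}

\begin{proof}
We argue along an arbitrary sequence of minimizers with $\eps\to0$, passing to subsequences when needed. Put
\[
Q=Q_k,\qquad L=(k-1)\lambda,\qquad r=n_{k-1}+j,\qquad\theta=\tfrac{k-2}{k-1},\qquad\rho=\theta^{k-1}.
\]
Then $|C|=|Q|+r$ and $r\sim\rho L^{k-1}$.

\smallskip
\noindent\emph{Step 1: sizes of the sections.} We have $\sum_i|\pi_iC|\le p(C)\sim kL^{k-1}$. The Loomis--Whitney inequality gives $\prod_i|\pi_iC|\ge|C|^{k-1}\sim L^{k(k-1)}$. So the arithmetic and geometric means of the $|\pi_iC|$ agree asymptotically, and $|\pi_iC|\sim L^{k-1}$ for each $i$.

Consider nonempty sections with $(x+o(1))L^{k-1}$ points. Then $x\le1$, and $x\ge\rho$ by Lemma \ref{lem:sections}(d). Lemma \ref{lem:sections}(c), \eqref{eq:first} and \eqref{eq:saw} give
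\[
x^\theta+(1+\rho-x)^\theta\le1+\rho^\theta .
\]
The left hand side is strictly concave, and equality holds at $x=\rho$ and $x=1$. Hence $x\in\{\rho,1\}$.

\smallskip
\noindent\emph{Step 2: the value $x=\rho$ occurs.} Otherwise Lemma \ref{lem:fat} applies to $C$, since by Lemma \ref{lem:sections}(a) there are no empty sections between nonempty ones. The quasi-cube $Q'$ is larger than $Q$, so $|Q'|-|Q|=yL^{k-1}$ with $y\ge1-o(1)$. Adding up the layers between $Q$ and $Q'$, we find
\begin{equation}\label{eq:layers}
p(Q')-p(Q)=(k-1+o(1))\,yL^{k-2}.
\end{equation}
Now \eqref{eq:fat} reads $(k-1)(y-\rho^\theta)\le(k-2)(y-\rho)+o(y)$, which implies $1\le(k-1)\rho^\theta-(k-2)\rho$. But the right hand side is strictly increasing in $\rho\in(0,1]$ and equals $1$ at $\rho=1$. This is a contradiction.

By Lemma \ref{lem:sections}(a),(d), some first or last nonempty section $S$ therefore has $r+t$ points, with $0\le t=o(L^{k-1})$. It lies over the adjacent section, so $A=C\setminus S$ satisfies $p(C)=p(A)+p(S)$.

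\smallskip
\noindent\emph{Step 3: $t=O(\lambda)$.} Put $s=p_{k-1}(r+t)-p_{k-1}(r)$. From
\begin{equation}\label{eq:split}
p(Q)+p_{k-1}(r)=p(A)+p(S)\ge p_k(|Q|-t)+p_{k-1}(r+t)
\end{equation}
we get $s\le\delta_Q(t)$.

Let $\tilde Q$ be any $k$-dimensional quasi-cube with $r+2t\le|G(\tilde Q)|$. Take a growth sequence filling its last layer. Replace this layer by the member with $|G(\tilde Q)|-t$ points, and put the member with $r+t$ points on top of it. The resulting set has $|\tilde Q|+r$ points, and so
\[
p(\tilde Q)-\delta_{\tilde Q}(t)+p_{k-1}(r+t)\ge p_k(|\tilde Q|+r)=p(\tilde Q)+p_{k-1}(r).
\]
That is, $\delta_{\tilde Q}(t)\le s$.

The choice $\tilde Q=Q$ shows that $s=\delta_Q(t)$ and that equality holds in \eqref{eq:split}. Thus $A$ and $S$ are minimizers. Since $r+2t\sim((k-2)\lambda)^{k-1}$, we may also take for $\tilde Q$ the cube of side $\lfloor(k-\frac32)\lambda\rfloor$. By \eqref{eq:face} this gives $\delta_{G(\tilde Q)}(t)\le\delta_{G(Q)}(t)$. Lemma \ref{lem:compare} in dimension $k-1$ now shows that $t/\lambda$ stays bounded.

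\smallskip
\noindent\emph{Step 4: the minimal box of $A$.} Apply Lemma \ref{lem:sections}(d) to $A$ and the predecessor of $Q$. It shows that every nonempty section of $A$ has at least $|G(Q)|-t\sim L^{k-1}$ points. By Step 1, Lemma \ref{lem:fat} applies to $A$. Let $B$ and $Q'$ be as in that lemma.

Since $|Q'|\ge|Q|-t$, the quasi-cube $Q'$ does not precede $Q$. If it were larger than $Q$, then \eqref{eq:layers} and $p(A)\le p(Q)$ would contradict \eqref{eq:fat}. So $|Q|-t\le|B|\le|Q'|=|Q|$. This proves (a) and (b). If $k\ge4$, then $t=o(L^{k-2})$, and the last assertion of Lemma \ref{lem:fat} shows that $B$ is a copy of $Q$.

\smallskip
\noindent\emph{Step 5: the case $k=d$, $j=0$.} Suppose that $t\ge\lambda$ and $t/\lambda\to u$. By \eqref{eq:face}, $\delta_Q(t)$ can be computed in a two-dimensional face. There it is the number of complete rows among the last $t$ points of a growth sequence. Each of these rows has $(d-1+o(1))\lambda$ points, so $s\le u/3+o(1)$.

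On the other hand, Lemma \ref{lem:profile}(d) gives $s=p_2(n_2+t)-p_2(n_2)$. This is the number of new rows begun when $t$ points are added to a planar growth sequence after step $n_2$. These rows have $(1+o(1))\lambda$ points, and the first is begun by the $\lambda$-th added point. Hence $s\ge1$ and $s\ge u-1-o(1)$. The first bound gives $u\ge3$ and the second gives $u\le3/2$, a contradiction.
\end{proof}

\begin{corollary}\label{cor:count}
For small $\eps$ we have $N\le q_d(\lambda)\exp O(\lambda^{(d-2)/(d-1)})$.
\end{corollary}

\begin{proof}
Let $N_k(J)$ be the number of minimizers in $\Z^k$, up to translation, with between $n_k$ and $n_k+J\lambda$ points. We claim that $\log N_k(J)=O(\lambda^{(k-1)/k})$ for fixed $J$ and $2\le k\le d$.

For $k=2$, the sides of the minimal box of a minimizer with $n=O(\lambda^2)$ points satisfy $a_1+a_2\le p_2(n)=2\sqrt n+O(1)$. So $a_1a_2-n=O(\lambda)$, and the claim follows from Lemma \ref{lem:sections}(b) and \eqref{eq:P}.

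For $k\ge3$ we use Proposition \ref{prop:structure}. There are $\lambda^{O(1)}$ choices for $t$, for the minimal box of $A$, and for the position of $S$ on one of its faces. By Lemma \ref{lem:sections}(b), there are then at most $q_k(t)$ choices for $A$. Thus
\[
N_k(J)\le\lambda^{O(1)}\,q_k(\lfloor J'\lambda\rfloor)\,N_{k-1}(J+J'),
\]
and the claim follows by induction. For $k=d$ and $J=0$ we can take $J'=1$. The displayed inequality and the claim for $k=d-1$ then give the result.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(i) By Lemma \ref{lem:barrier} and Proposition \ref{prop:wells}, $\Lambda_0$ is the only ground state, $\emptyset$ has stability level $\Gamma$, and all other configurations have smaller stability level. Theorem \ref{thm:EK} gives the two limits.

\smallskip
\noindent(ii) Choose $\zeta>0$ such that $H$ takes no value in $(\Gamma,\Gamma+2\zeta)$. Since the Gibbs measure is invariant and $H(\emptyset)=0$, the process is at $\eta$ with probability at most $e^{-\beta H(\eta)}$ at any given time. Hence the expected number of jumps into $\{H>\Gamma\}$ up to time $e^{\beta(\Gamma+\zeta)}$ is at most $e^{-\beta\zeta}$ times a constant independent of $\beta$. By (i) and Markov's inequality, $\tau\le e^{\beta(\Gamma+\zeta)}$ with probability tending to one. So, with probability tending to one, the energy does not exceed $\Gamma$ before time $\tau$. The first assertion now follows from Lemma \ref{lem:barrier}. The second follows from Proposition \ref{prop:structure} with $k=d$ and $j=0$, together with Lemma \ref{lem:sections}(b) for $A$.

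\smallskip
\noindent(iii) The lower bound on $1/K$ is Proposition \ref{prop:lower}. The upper bound follows from Lemma \ref{lem:test} and Corollary \ref{cor:count}, since $n_d=O(\lambda^d)$ and
\[
\frac{d-2}{d-1}=\frac{d-1}d-\frac1{d(d-1)}<\kappa .\qedhere
\]
\end{proof}

\end{document}
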